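\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}

\newcommand*{\D}{\mathcal{D}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\OG}{\mathcal{O}_G}
\newcommand*{\KG}{\mathcal{K}_G}
\newcommand*{\tO}{\theta\Omega_G}
\newcommand*{\SHom}{\mathfrak{Hom}}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Basic properties of equivariant periodic cyclic homology]
{A short proof of the basic properties of equivariant periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voigt's theorem that bivariant equivariant periodic cyclic homology is homotopy invariant,
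stable and excisive, for all locally compact groups $G$ and all pro-$G$-algebras. Excision and stability are both
deduced from one explicit contraction of a Hochschild complex. The equivariant $X$-complex is compared with the Hodge
tower by means of two elementary chain maps. The argument needs no bimodule resolutions, no $H$-unitality and no
structure theory of quasifree algebras.
\end{abstract}

\maketitle

\section{Introduction}

Most computations in periodic cyclic homology rest on three properties, namely homotopy invariance, stability and
excision. For actions of a locally compact group $G$, Voigt \cite{Voigt} constructed a bivariant theory $HP^G_*$, and
his main theorem states that it has these three properties in both variables. He also proved that the equivariant
$X$-complex $X_G(\T A)$, on which the definition is based, is homotopy equivalent to the Hodge tower $\tO(A)$ of
equivariant differential forms. The differentials of these objects do not square to zero, so that their homology is not
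available as a tool.

In this paper we give a simpler proof of these results. We keep the original generality and obtain the statements on
the level of chains as well. More precisely, we reprove theorems 8.6, 10.1, 11.2, 11.3, 12.1 and 12.2 of \cite{Voigt},
numbered as in the arXiv version. From \cite{Voigt} we take only the framework needed to define $HP^G_*$.

The hardest of the three properties is excision. Without a group action it is due to Cuntz and Quillen \cite{CQ3}, who
extended the theorem of Wodzicki \cite{Wodzicki} to the system of powers of an ideal; see also \cite{CV},
\cite{Puschnigg}. For discrete algebras there is another proof, by Land and Tamme \cite{LT}, based on localizing
invariants of stable $\infty$-categories. The work closest to ours is that of Meyer \cite{Meyer1}, \cite{Meyer2}. Given
an extension $K \to E \to Q$, he considers the left ideal $L$ generated by $K$ in the periodic tensor algebra $\T E$. He
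establishes a series of left and right module isomorphisms and uses them to build a free $L$-bimodule resolution of
length one. This shows that $L$ is quasifree, and a computation of the commutator quotient of the resolution then
identifies the $X$-complex of $L$ up to homotopy. Voigt's proof is an equivariant form of this argument. His theorem has
since been extended to quantum groups \cite{Voigtqg} and, with similar proofs, to ample groupoids \cite{PV}.

We keep Meyer's left ideal and his observation that $(\T E)^+$ is a free left $L$-module. The rest of his argument is
replaced by proposition \ref{left}, which says that excision holds for \emph{any} algebra of the form
$R = L \oplus S \oplus LS$ where $L$ is a left ideal, $L \oplus LS$ is an ideal and $LS \cong L \otimes S$. A
differential form over $R$ spells a word in the letters $L$ and $S$, and the contracting homotopy cuts the first
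occurrence of $LS$ in two. Applied to a column in a matrix algebra the same proposition yields stability, so the twisted
traces and rotation homotopies of \cite{Voigt} are not needed either.

The second simplification concerns the comparison of $X_G(\T A)$ and $\tO(A)$. Cuntz and Quillen \cite{CQ2} use the
spectral decomposition of the Karoubi operator $\kappa = \id - bd - db$. Voigt replaces it by polynomials in $\kappa$
which fail to be chain maps and have to be corrected in several steps. We evaluate one polynomial at $\id - db$ and at
$\id - bd$ separately. This gives chain maps at once, and they are inverse to each other up to homotopy.

Several ingredients are known. Section \ref{sectensor}, proposition \ref{Xdiff} and section \ref{sechom} are streamlined
versions of arguments from \cite{CQ1}, \cite{CQ2}, \cite{Meyer1}, \cite{Voigt}, included so that the proof is complete.
Invariance under nilpotent extensions goes back to Goodwillie \cite{Goodwillie}. Contracting a bar complex by pairing
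merged and split entries is a standard device of algebraic Morse theory \cite{Skoldberg}, and the passage from $b$ to
$B + b$ is an elementary case of homological perturbation \cite{Kassel}, \cite{Ponge}. Differentials modified by
polynomials in $\kappa$ are studied by spectral methods in \cite{KM}.

The text is arranged as follows. Sections \ref{secpro} and \ref{sectensor} contain the preliminaries. The comparison
theorem is proved in section \ref{secX} and homotopy invariance in section \ref{sechom}. In section \ref{secleft} we
construct the contraction, and in sections \ref{secexc} and \ref{secstab} we deduce excision and stability. The exterior
product and the Green-Julg theorems of \cite{Voigt} are not discussed.

\section{Projective systems and paracomplexes}
\label{secpro}

We begin by describing the setting. Let $G$ be a locally compact group. A $G$-module is a smooth representation of $G$
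on a complete bornological vector space \cite{Meyer3}, and $\otimes$ denotes the completed bornological tensor product.
Let $\D(G)$ be the space of compactly supported smooth functions on $G$ with the action by left translations. If
$V_\tau$ denotes the $G$-module $V$ with its action made trivial, then smoothness provides a natural isomorphism of
$G$-modules
\begin{equation}\label{untwist}
U: \D(G) \otimes V \to \D(G) \otimes V_\tau, \qquad U(F)(t) = t^{-1} \cdot F(t).
\end{equation}

A pro-$G$-module is a projective system of $G$-modules, and a pro-$G$-algebra is an algebra, not necessarily unital, in
the category of pro-$G$-modules. Its unitarization is written $A^+$. Unless we say otherwise, all maps are equivariant
and all extensions of pro-$G$-algebras split as extensions of pro-$G$-modules. Formulas with elements are shorthand for
identities between morphisms.

Two consequences of the definition of a pro-category will be used. First, a map from $V \otimes W$ to a constant system
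factors through $f \otimes g$ for maps $f$ and $g$ with constant range. Secondly, a product $\prod_{n \geq 0} V_n$ is
the projective limit of its finite partial sums. Thus tensor products distribute over it, and any map from it to a
constant system factors through a partial sum. In particular a map defined on the product is determined by its
restrictions to the $V_n$.

Let $\OG$ be the space $\D(G)$ with pointwise multiplication and the conjugation action. A covariant module is a
$G$-module with a compatible nondegenerate $\OG$-module structure. Maps preserving both structures are called covariant,
and $\SHom_G$ denotes the space of such maps. Covariant modules carry a canonical automorphism $T$, given by a central
multiplier of $\OG \rtimes G$, which commutes with all covariant maps. On $\OG \otimes V$ it is
$T(F)(s) = s^{-1} \cdot F(s)$.

A paracomplex is a $\mathbb{Z}_2$-graded covariant pro-module with an odd covariant operator $\partial$ such that
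$\partial^2 = \id - T$. Chain maps and homotopies are required to be covariant, and brackets denote graded commutators.
Since $T$ is central, $\SHom_G(P,C)$ is an ordinary $\mathbb{Z}_2$-graded complex for all paracomplexes $P$ and $C$. A
short exact sequence of paracomplexes which splits as a sequence of graded covariant pro-modules therefore gives
six-term exact sequences for $H_*\SHom_G$ in both variables. By the Yoneda lemma a chain map is a homotopy equivalence
iff it induces isomorphisms on $H_*\SHom_G(P,-)$ for all $P$. Hence the five lemma holds for homotopy equivalences
between such sequences, and the inclusion in such a sequence is a homotopy equivalence if the quotient is contractible.

\section{The periodic tensor algebra}
\label{sectensor}

Here we collect the facts about the periodic tensor algebra that we need. For a pro-$G$-algebra $A$ let
$\Omega^0(A) = A$ and $\Omega^n(A) = A^+ \otimes A^{\otimes n}$ for $n > 0$, with elements written as
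$a_0 da_1 \cdots da_n$ and with the usual product and differential. The periodic tensor algebra is
$\T A = \prod_n \Omega^{2n}(A)$ with the Fedosov product $x \circ y = xy - dx\,dy$. If one factor is closed this is the
ordinary product of forms. The identity
\begin{equation}\label{curv}
da_1 da_2 = a_1 a_2 - a_1 \circ a_2
\end{equation}
expresses each $\Omega^{2n}(A)$ by Fedosov products of elements of $A$. In this sense $A$ generates $\T A$.

A pro-$G$-algebra $N$ is locally nilpotent if every linear map from $N$ to a constant system vanishes on $n$-fold
products for some $n$. An extension is locally nilpotent if its kernel is. An example is the projection $\T A \to A$,
because an $n$-fold product in its kernel has degree at least $2n$.

\begin{lemma}\label{lift}
Let $\pi: R \to Q$ be a locally nilpotent extension and let $l: A \to R$ be a linear map such that $\pi l$ is a
homomorphism. Then $l$ extends uniquely to a homomorphism $\T A \to R$.
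\end{lemma}
\begin{proof}
The map $\omega(a_1,a_2) = l(a_1a_2) - l(a_1)l(a_2)$ takes values in $\ker \pi$. By (\ref{curv}) the extension has to be
\[
a_0 da_1 \cdots da_{2n} \mapsto l(a_0)\, \omega(a_1,a_2) \cdots \omega(a_{2n-1},a_{2n}),
\]
where $l(1) = 1$. For $n > 0$ the right hand side is an $n$-fold product in $\ker \pi$. So a map from $R$ to a constant
system kills all but finitely many of these components, and the formula defines a morphism on $\T A$. For
$\zeta = da_1 \cdots da_{2n}$ we have $a \circ (a_0 \zeta) = (aa_0)\zeta - da\,da_0\,\zeta$. Hence the morphism turns left
multiplication by $a$ into left multiplication by $l(a)$. It is multiplicative since $A$ generates $\T A$.
\end{proof}

\begin{lemma}\label{nil}
Locally nilpotent extensions are preserved by tensoring with a pro-$G$-algebra and by composition.
\end{lemma}
\begin{proof}
The first claim follows from the factorization of maps defined on a tensor product. For the second let $R \to A$ and
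$A \to Q$ have locally nilpotent kernels $J$ and $N$. The kernel of the composition is $P = N \oplus J$ as a
pro-$G$-module. Let $f$ be a map on $P$ with constant range, and choose $m$ such that $f$ kills $m$-fold products in $J$.
The map $f(x_1 \cdots x_m)$ on $P^{\otimes m}$ factors through $g^{\otimes m}$ for some $g$ with constant range. Choose
$n$ such that $g|_N$ kills $n$-fold products in $N$. Then $g$ takes the same value on an $n$-fold product in $P$ as on
its $J$-component. Hence $f$ kills $mn$-fold products in $P$.
\end{proof}

If $M$ is a $\T A$-bimodule, we can apply lemma \ref{lift} to the composition $\T A \oplus M \to \T A \to A$, where
$M^2 = 0$. It follows that every linear map $A \to M$ extends uniquely to a derivation $\T A \to M$. Writing $D$ for the
universal derivation $\T A \to \Omega^1(\T A)$, we obtain an isomorphism of bimodules
\begin{equation}\label{free}
(\T A)^+ \otimes A \otimes (\T A)^+ \cong \Omega^1(\T A), \qquad x \otimes a \otimes y \mapsto x\, Da\, y.
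\end{equation}

\section{The equivariant $X$-complex}
\label{secX}

In this section we recall the definition of $HP^G_*$ and compare the $X$-complex with the Hodge tower. Put
$\Omega^n_G(A) = \OG \otimes \Omega^n(A)$. We regard its elements as functions of $s \in G$, drop the factor $\OG$ from
the notation and abbreviate $x^s = s^{-1} \cdot x$. The equivariant Hochschild operator vanishes in degree zero and is
otherwise given by $b(\omega\, da) = (-1)^{|\omega|}(\omega a - a^s \omega)$. If we write $(a_0, \dots, a_n)$ for
$a_0 da_1 \cdots da_n$, this is the alternating sum of faces
\begin{equation}\label{faces}
b(a_0, \dots, a_n) = \sum_{i=0}^{n-1} (-1)^i (a_0, \dots, a_i a_{i+1}, \dots, a_n)
+ (-1)^n (a_n^s a_0, a_1, \dots, a_{n-1}),
\end{equation}
and $b^2 = 0$ by the simplicial identities. The operator $\kappa = \id - bd - db$ commutes with $b$ and $d$, and the
Leibniz rule gives $\kappa(\omega\, da) = (-1)^{|\omega|} da^s\, \omega$. On $\Omega^n_G(A)$ one sets
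$B = \sum_{j=0}^n \kappa^j d$. Then $B^2 = 0$ and
\[
bB + Bb = \id - \kappa^n + b \kappa^n d = \id - T,
\]
since $\kappa^n(a_0 \zeta) = \zeta^s a_0$ and $b \kappa^n d(a_0 \zeta) = \zeta^s a_0 - a_0^s \zeta^s$ for
$\zeta = da_1 \cdots da_n$.

The Hodge tower is the paracomplex $\tO(A) = \prod_n \Omega^n_G(A)$ with differential $B + b$. In \cite{Voigt} it is
presented by truncations whose top term is $\Omega^n_G(A)/b\Omega^{n+1}_G(A)$. These interleave with the partial sums,
so the two pro-objects agree. The equivariant $X$-complex $X_G(A)$ is the quotient
$\Omega^0_G(A) \oplus \Omega^1_G(A)/b\Omega^2_G(A)$, with differentials $d$ and $b$. Its odd part is obtained from
$\Omega^1_G(A)$ by imposing the relations $\omega a = a^s \omega$.

An invariant bounded bilinear pairing $\langle -,- \rangle: W \times V \to \mathbb{C}$ of $G$-modules makes
$l(V,W) = V \otimes W$ a $G$-algebra, with product
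$(v_1 \otimes w_1)(v_2 \otimes w_2) = \langle w_1, v_2 \rangle\, v_1 \otimes w_2$. Let $\KG = l(\D(G), \D(G))$, where
the pairing is the left Haar integral of the product.

\begin{definition}[\cite{Voigt}]
For pro-$G$-algebras $A_1$ and $A_2$ one sets
\[
HP^G_*(A_1, A_2) = H_* \SHom_G\bigl(X_G(\T(A_1 \otimes \KG)), X_G(\T(A_2 \otimes \KG))\bigr).
\]
\end{definition}

By (\ref{free}) the map $x\, Da\, y \mapsto (y^s \circ x)\, da$ identifies the odd part of $X_G(\T A)$ with
$\OG \otimes (\T A)^+ \otimes A = \prod_n \Omega^{2n+1}_G(A)$. Hence $X_G(\T A)$ and $\tO(A)$ have the same underlying
covariant pro-module.

\begin{prop}\label{Xdiff}
The differential $\partial$ of $X_G(\T A)$ equals $b - (\id + \kappa) d$ on odd forms and
$B - \sum_{j=0}^{n-1} \kappa^{2j} b$ on $\Omega^{2n}_G(A)$.
\end{prop}
\begin{proof}
The first formula is the expansion of $\partial(x\, da) = x \circ a - a^s \circ x$. For the second, (\ref{curv}) shows
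that $x\, D(da_1 da_2)$ corresponds to
\[
x\, d(a_1 a_2) - (a_2^s \circ x)\, da_1 - (x \circ a_1)\, da_2 = \bigl((\id + \kappa) d - b\bigr)(x\, da_1 da_2).
\]
Now apply the Leibniz rule for $D$ to $\omega = a_0 \circ (da_1 da_2) \circ \cdots \circ (da_{2n-1} da_{2n})$, and in
each term move the factors behind $D$ to the front. Moving $j$ pairs amounts to applying $\kappa^{2j}$. We obtain
\[
\partial \omega = \kappa^{2n} d\omega + \sum_{j=0}^{n-1} \bigl((\id + \kappa) d - b\bigr) \kappa^{2j} \omega,
\]
which is the claim.
\end{proof}

\begin{theorem}\label{compare}
For every pro-$G$-algebra $A$ there is a covariant homotopy equivalence between $X_G(\T A)$ and $\tO(A)$. The chain maps
and the homotopies are natural in $A$.
\end{theorem}
\begin{proof}
For $n \geq 1$ let $p_n(z) = \frac{1}{n} \sum_{j=0}^{n-1} z^{2j}$ and consider
\[
\alpha = -(\id + \kappa) d: \Omega_G^{2n-1}(A) \to \Omega_G^{2n}(A), \qquad
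\beta = -nb: \Omega_G^{2n}(A) \to \Omega_G^{2n-1}(A).
\]
Let $c$ be multiplication by $(-1)^n n!$ in degrees $2n$ and $2n+1$. It suffices to compare $\partial$ with
$\delta = c^{-1}(B + b)c$. Both are equal to $B$ in degree zero, and
\begin{alignat*}{3}
\partial &= b + \alpha, &\qquad \delta &= b + p_n(\kappa) \alpha &\qquad& \text{on } \Omega^{2n-1}_G(A), \\
\partial &= B + p_n(\kappa) \beta, & \delta &= B + \beta && \text{on } \Omega^{2n}_G(A).
\end{alignat*}
Let $\phi$ be $p_n(\id - db)$ in degree $2n$ and let $\psi$ be $p_n(\id - bd)$ in degree $2n - 1$, for all $n \geq 1$.
In the remaining degrees let $\phi$ and $\psi$ be the identity. If $p$ is a polynomial with $p(1) = 1$, then
$b^2 = d^2 = 0$ implies
\begin{alignat*}{2}
p(\id - db)\, b &= b, &\qquad p(\id - db)\, d &= p(\kappa) d, \\
d\, p(\id - db) &= d, & b\, p(\id - db) &= p(\kappa) b,
\end{alignat*}
and the same holds with $b$ and $d$ interchanged. Therefore $\phi \partial$ and $\delta \phi$ both equal $\delta$ on odd
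forms and $\partial$ on even forms. The same is true for $\psi \delta$ and $\partial \psi$. So $\phi$ and $\psi$ are
chain maps in opposite directions.

Since $p_n(\pm 1) = 1$, there is a polynomial $g_n$ with $1 - p_n(z) = n(1 - z^2) g_n(z)$. The rules above show that
$\id - \phi\psi = \id - \psi\phi$ equals
\begin{equation}\label{defect}
g_n(\kappa)\, \alpha \beta \quad \text{on } \Omega^{2n}_G(A), \qquad
g_n(\kappa)\, \beta \alpha \quad \text{on } \Omega^{2n-1}_G(A),
\end{equation}
and it vanishes in degree zero. Let $h$ be $g_n(\kappa) \beta$ in degree $2n$, let $k$ be $g_n(\kappa) \alpha$ in degree
$2n - 1$, and let both be zero in the remaining degrees. Then $bh = hb = 0$ and $Bk = kB = 0$. Hence $[\partial, h]$ and
$[\delta, k]$ are both equal to (\ref{defect}).
\end{proof}

\section{Homotopy invariance}
\label{sechom}

We now prove homotopy invariance and derive invariance under locally nilpotent extensions from it. A smooth homotopy is
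a homomorphism $\Phi: A \to E[0,1] = E \otimes C^\infty[0,1]$, and $\Phi_t$ denotes its value at $t$. One calls $A$
quasifree if $\T A \to A$ has a multiplicative section.

\begin{theorem}[Homotopy invariance]\label{homotopy}
For every smooth homotopy $\Phi: A \to E[0,1]$ we have $[\Phi_0] = [\Phi_1]$ in $HP^G_0(A,E)$. Thus $HP^G_*$ is homotopy
invariant in both variables. If $A$ is quasifree, the chain maps $X_G(\Phi_0)$ and $X_G(\Phi_1)$ from $X_G(A)$ to
$X_G(E)$ are homotopic as well.
\end{theorem}

The theorem reduces to the following special case.

\begin{lemma}\label{cartan}
For every smooth homotopy $\Phi: \T A \to E[0,1]$ the chain maps $X_G(\Phi_0)$ and $X_G(\Phi_1)$ are homotopic.
\end{lemma}
\begin{proof}
In this proof products in $\T A$ are written by juxtaposition, and $D$ also denotes the universal derivation of $E$. In
forms over $E$ we write $x$ for $\Phi_t(x)$ and $\dot{x}$ for its derivative in $t$. According to (\ref{free}) we may
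write $Dx = \sum x_1\, Da\, x_2$ for $x \in \T A$, and then $\dot{x} = \sum x_1 \dot{a} x_2$. Define an odd map
$\eta: X_G(\T A) \to X_G(E)$, depending smoothly on $t$, by
\[
\eta(x) = \sum x_1 \dot{a}\, Dx_2, \qquad \eta(x\, Da) = x \dot{a}.
\]
We have $\eta(a) = 0$ for $a \in A$ and $\eta(xy) = \eta(x) y + x \eta(y) + \dot{x}\, Dy$. This gives
\begin{align*}
[\partial, \eta](x) &= \sum (x_1 \dot{a} x_2 - x_2^s x_1 \dot{a}) + \sum x_2^s x_1 \dot{a} = \dot{x}, \\
[\partial, \eta](x\, Da) &= D(x \dot{a}) + \eta(xa - a^s x) \\
&= x\, D\dot{a} + \dot{x}\, Da + (Dx\, \dot{a} - \dot{a}^s Dx) + (\eta(x) a - a^s \eta(x)).
\end{align*}
The last two terms are the image under $b$ of a smooth family of $2$-forms over $E$. Integrating over $t$ we conclude
that $[\partial, \int_0^1 \eta\, dt] = X_G(\Phi_1) - X_G(\Phi_0)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{homotopy}]
The extension $(\T E)[0,1] \to E[0,1]$ is locally nilpotent by lemma \ref{nil}. So lemma \ref{lift} extends
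$\Phi: A \to E[0,1] \subset (\T E)[0,1]$ to a smooth homotopy from $\T\Phi_0$ to $\T\Phi_1$, and lemma \ref{cartan}
applies. Doing this for $\Phi \otimes \id_{\KG}$ proves the first claim. For the last claim apply lemma \ref{cartan} to
the composition $\T A \to A \to E[0,1]$, and precompose with the chain map induced by a multiplicative section
$A \to \T A$.
\end{proof}

\begin{cor}\label{goodwillie}
A locally nilpotent extension $\pi: A \to Q$ induces a homotopy equivalence $\tO(A) \to \tO(Q)$.
\end{cor}
\begin{proof}
Let $\sigma$ be a linear section of $\pi$. By lemma \ref{nil} the extensions $\T A \to Q$ and $(\T A)[0,1] \to Q[0,1]$
are locally nilpotent. Hence $\sigma$ extends to a homomorphism $g: \T Q \to \T A$, and $(1 - t)\sigma\pi + t \id$
extends to a homomorphism $\T A \to (\T A)[0,1]$. By the uniqueness in lemma \ref{lift} we have $(\T\pi) g = \id$, and
the second homomorphism is a homotopy from $g\, \T\pi$ to the identity. Now use lemma \ref{cartan} and theorem
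\ref{compare}.
\end{proof}

\section{Left ideals}
\label{secleft}

This section contains the main step. Let $I \to R \to S$ be an extension of pro-$G$-algebras, and regard $S$ as a direct
summand of $R$ by means of a linear section. We write $\tO(R : S)$ for the kernel of $\tO(R) \to \tO(S)$.

\begin{prop}\label{left}
Let $L$ be a direct summand of $I$ which is a left ideal in $R$. If multiplication $L \otimes S^+ \to I$ is an
isomorphism, then the inclusion $\tO(L) \to \tO(R : S)$ is a covariant homotopy equivalence.
\end{prop}
\begin{proof}
We have $R = L \oplus S \oplus LS$ with $LS \cong L \otimes S$. So $\Omega^n_G(R)$ splits into finitely many summands,
according to whether each entry of $(x_0, \dots, x_n)$ lies in $L$, $S$ or $LS$; for $n > 0$ we may also have $x_0 = 1$.
Concatenating these symbols and ignoring $1$, we attach to each summand a word in the letters $L$ and $S$. For instance
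$(1, S, LS, L)$ has the word $SLSL$. The quotient $C = \tO(R : S)/\tO(L)$ is the product of the summands whose word
involves both letters. We have to show that $C$ is contractible.

The \emph{weight} of a word is the number of letters $L$ plus twice the number of letters $S$. We divide the summands of
$C$ into four \emph{classes}:
\begin{enumerate}
\item $x_0$ lies in $L$ or $LS$, in which case the word contains the string $LS$;
\item $x_0$ lies in $S$ and the word contains the string $LS$;
\item the word does not contain the string $LS$, so it is $S^p L^q$ with $p, q > 0$;
\item $x_0 = 1$ and the word contains the string $LS$.
\end{enumerate}
The \emph{rank} of a summand is the pair (weight, class), and ranks are ordered lexicographically.

Let us see how the faces in (\ref{faces}) affect the rank. A single entry has weight at most $3$, so multiplying two
entries of total weight at least $4$ lowers the weight. The products $L \cdot L$ and $S \cdot L$ lie in $L$ and lower it
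too. There remain the faces which form a product $L \cdot S$ and those which involve $x_0 = 1$.
\begin{itemize}
\item Merging $x_i \in L$ with $x_{i+1} \in S$, where $i < n$, preserves the word and the class.
\item If $x_n \in L$ and $x_0 \in S$, the last face leads from class 2 or 3 to class 1.
\item In class 4 the first and the last face remove the entry $1$ and so lower the class.
\item In class 3 with $x_0 = 1$ the last face leads to class 1. The first face deletes the entry $1$ and preserves the
rank.
\end{itemize}
Hence $b = b_0 + b_1$ on $C$, where $b_0$ preserves the rank and $b_1$ lowers it. In class 3 the operator $b_0$ deletes
an initial $1$, and it is zero if there is none. In the other classes it is the sum, with signs $(-1)^i$, of all merges
of $x_i \in L$ with $x_{i+1} \in S$.

We define a covariant operator $h$ of degree one which preserves the rank. In class 3 let $h = d$, which inserts an
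initial $1$. In the other classes consider the first occurrence of the string $LS$ in the word. If it is a single entry
$x_i = lz$, with $l \otimes z \in L \otimes S$, put
\[
h(x_0, \dots, x_n) = (-1)^i (x_0, \dots, x_{i-1}, l, z, x_{i+1}, \dots, x_n).
\]
If it is spread over two entries put $h = 0$.

We claim that $[b_0, h] = \id$. This is clear in class 3. In the other classes, splitting and merging at the first
occurrence of $LS$ contribute the identity. All other merges take place further to the right and involve different
entries, because two occurrences of $LS$ cannot overlap. They anticommute with $h$, since $h$ shifts their position by
one.

It follows that
\[
w = [B + b, h] = \id + [b_1, h] + [B, h].
\]
The operator $[b_1, h]$ preserves the degree and lowers the rank, so it is nilpotent in each degree. The operator
$[B,h]$ raises the degree by two. Hence $w$ induces an automorphism of each truncation of $C$ to degrees at most $n$, and
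so $w$ is invertible. It commutes with $B + b$ because $(B + b)^2 = \id - T$ commutes with $h$. Therefore
$[B + b, h w^{-1}] = \id$.
\end{proof}

\section{Excision}
\label{secexc}

Let $K \to E \to Q$ be an extension of pro-$G$-algebras with an equivariant linear section, and let $X_G(\T E : \T Q)$
be the kernel of $X_G(\T E) \to X_G(\T Q)$. We prove excision in the following form.

\begin{theorem}\label{excchain}
The natural maps $X_G(\T K) \to X_G(\T E : \T Q)$ and $\tO(K) \to \tO(E : Q)$ are covariant homotopy equivalences.
\end{theorem}

Use the section to write $E = K \oplus Q$, and put $R = \T E$ and $S = \T Q$. We embed $S$ linearly in $R$ as the forms
with all entries in $Q$. The kernel $I$ of $R \to S$ consists of the forms with at least one entry in $K$. Let
\[
L = K \oplus R^+ dE\, dK
\]
be the direct summand of forms whose last entry is in $K$. It is a left ideal, because $e \circ k = ek - de\,dk$ and $E$
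generates $R$. The next lemma is due to Meyer \cite{Meyer1}.

\begin{lemma}\label{meyer}
Multiplication $L \otimes S^+ \to I$ is an isomorphism.
\end{lemma}
\begin{proof}
We first show that multiplication $\mu: R^+ \otimes K \to L$ is an isomorphism. Define $\nu: L \to R^+ \otimes K$ by
\[
\nu(k) = 1 \otimes k, \qquad \nu(x\, de\, dk) = x \otimes ek - (x \circ e) \otimes k.
\]
Then $\mu\nu = \id$ by (\ref{curv}). Moreover $\nu(e \circ k) = e \otimes k$, so $\nu$ commutes with left multiplication
by $E$. Hence it is left $R$-linear and $\nu\mu = \id$.

Next, multiplication maps $L \otimes Q^+$ isomorphically onto $L \oplus R^+ dK\, dQ$. Indeed, it is the identity on
$L \otimes 1$, and on $L \otimes Q \cong R^+ \otimes K \otimes Q$ it is given by
\[
(x \circ k) \circ q = x \circ (kq) - x\, dk\, dq,
\]
where the first term lies in $L$.

Finally let $Z = \prod_{m \geq 0} (dQ\, dQ)^m$. Right multiplication by $Z$ is concatenation of forms, and
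$S^+ = Q^+ \otimes Z$. Removing the longest possible tail of pairs $dq_1 dq_2$ from a form in $I$ shows that
$I = (L \oplus R^+ dK\, dQ) \otimes Z$. So the claim follows by tensoring the previous isomorphism with $Z$.
\end{proof}

\begin{proof}[Proof of theorem \ref{excchain}]
The projections $R \to E$, $S \to Q$ and $L \to K$ onto degree zero are locally nilpotent extensions, since an $n$-fold
product in any of their kernels has degree at least $2n$. They induce a commutative diagram
\[
\xymatrix{
\tO(L) \ar[r] \ar[d] & \tO(R : S) \ar[d] \\
\tO(K) \ar[r] & \tO(E : Q).
}
\]
The vertical maps are homotopy equivalences by corollary \ref{goodwillie} and the five lemma. The upper map is one by
lemma \ref{meyer} and proposition \ref{left}. Hence so is the lower map. The equivalences and homotopies in theorem
\ref{compare} are natural and thus restrict to kernels. This gives the statement for $X$-complexes.
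\end{proof}

\begin{theorem}[Excision]\label{excision}
Let $K \to E \to Q$ be an extension of pro-$G$-algebras with a pro-linear section which need not be equivariant. For
every pro-$G$-algebra $A$ there are natural six-term exact sequences
\begin{gather*}
\cdots \to HP^G_j(A,K) \to HP^G_j(A,E) \to HP^G_j(A,Q) \to HP^G_{j+1}(A,K) \to \cdots \\
\cdots \to HP^G_j(Q,A) \to HP^G_j(E,A) \to HP^G_j(K,A) \to HP^G_{j+1}(Q,A) \to \cdots
\end{gather*}
where $j \in \mathbb{Z}_2$ and the maps of degree zero are induced by $K \to E$ and $E \to Q$.
\end{theorem}
\begin{proof}
Tensor the extension with $\KG = \D(G) \otimes \D(G)$. The natural isomorphism (\ref{untwist}) identifies the result, as
a sequence of pro-$G$-modules, with $K_\tau \otimes \KG \to E_\tau \otimes \KG \to Q_\tau \otimes \KG$. There the given
section becomes equivariant. So $X_G(\T(E \otimes \KG)) \to X_G(\T(Q \otimes \KG))$ splits as a map of graded covariant
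pro-modules, and theorem \ref{excchain} identifies its kernel with $X_G(\T(K \otimes \KG))$ by a natural homotopy
equivalence. The exact sequences of section \ref{secpro} are then the ones in the statement.
\end{proof}

\section{Stability}
\label{secstab}

Stability is a second application of proposition \ref{left}. Let $V$ and $W$ be $G$-modules with an invariant bounded
pairing. The pairing is called admissible if there are invariant vectors $v \in V$ and $w \in W$ with
$\langle w, v \rangle = 1$.

\begin{theorem}\label{stabchain}
For an admissible pairing and any pro-$G$-algebra $A$, the homomorphism $\iota: A \to A \otimes l(V,W)$ given by
$\iota(a) = a \otimes v \otimes w$ induces a covariant homotopy equivalence $X_G(\T A) \to X_G(\T(A \otimes l(V,W)))$.
\end{theorem}
\begin{proof}
We have $W = \mathbb{C} w \oplus W_0$ as $G$-modules, where $W_0$ is the kernel of $\langle -, v \rangle$. Inside
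$A^+ \otimes l(V,W)$ consider
\[
I = A \otimes V \otimes W, \qquad L = A \otimes V \otimes w, \qquad S = 1 \otimes v \otimes W_0.
\]
Since $S^2 = 0$, the sum $R = I \oplus S$ is a subalgebra and $I \to R \to S$ is an extension. Moreover $L$ is a left
ideal, and multiplication identifies $L \otimes S$ with $A \otimes V \otimes W_0$. Thus $L \otimes S^+ \cong I$. In the
sequence
\[
\tO(L) \to \tO(I) \to \tO(R : S)
\]
the composition is a homotopy equivalence by proposition \ref{left}, and the second map is one by theorem
\ref{excchain}. Hence so is the first map.

The homomorphism $L \to A$ sending $a \otimes u \otimes w$ to $\langle w, u \rangle a$ has a kernel with zero
multiplication, and $\iota: A \to L$ is a section of it. By corollary \ref{goodwillie} the map $\tO(A) \to \tO(L)$ is a
homotopy equivalence. We conclude using theorem \ref{compare}.
\end{proof}

\begin{theorem}[Stability]\label{stability}
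For every nonzero invariant bounded pairing $W \times V \to \mathbb{C}$ and every pro-$G$-algebra $A$, the group
$HP^G_0(A, A \otimes l(V,W))$ contains an invertible element. It induces natural isomorphisms
\[
HP^G_*(A \otimes l(V,W), E) \cong HP^G_*(A,E), \qquad HP^G_*(E, A) \cong HP^G_*(E, A \otimes l(V,W))
\]
for all pro-$G$-algebras $E$.
\end{theorem}
\begin{proof}
The algebra $\KG \otimes l(V,W)$ is $l(\D(G) \otimes V, \D(G) \otimes W)$ for the pairing
$\int_G \langle F_1(t), F_2(t) \rangle\, dt$. The isomorphisms (\ref{untwist}) for $V$ and $W$ preserve this pairing
because $\langle -,- \rangle$ is invariant. Hence $\KG \otimes l(V,W) \cong \KG \otimes l(V_\tau, W_\tau)$ as
$G$-algebras. A nonzero pairing of trivial $G$-modules is admissible, so it remains to apply theorem \ref{stabchain} to
$A \otimes \KG$ and $l(V_\tau, W_\tau)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CV} Corti\~nas, G., Valqui, C., Excision in bivariant periodic cyclic cohomology: a categorical approach,
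arXiv:math/0207178
\bibitem{CQ1} Cuntz, J., Quillen, D., Algebra extensions and nonsingularity, J. Amer. Math. Soc. 8 (1995), 251--289
\bibitem{CQ2} Cuntz, J., Quillen, D., Cyclic homology and nonsingularity, J. Amer. Math. Soc. 8 (1995), 373--442
\bibitem{CQ3} Cuntz, J., Quillen, D., Excision in bivariant periodic cyclic cohomology, Invent. Math. 127 (1997), 67--98
\bibitem{Goodwillie} Goodwillie, T. G., Cyclic homology, derivations, and the free loopspace, Topology 24 (1985),
187--215
\bibitem{Kassel} Kassel, C., Homologie cyclique, caract\`ere de Chern et lemme de perturbation, J. Reine Angew. Math.
408 (1990), 159--180
\bibitem{KM} Kr\"ahmer, U., Madden, D., Cyclic vs mixed homology, arXiv:1607.01939
\bibitem{LT} Land, M., Tamme, G., On the $K$-theory of pullbacks, Ann. of Math. 190 (2019), 877--930
\bibitem{Meyer1} Meyer, R., Analytic cyclic cohomology, thesis, M\"unster, 1999, arXiv:math/9906205
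\bibitem{Meyer2} Meyer, R., Excision in entire cyclic cohomology, J. Eur. Math. Soc. 3 (2001), 269--286
\bibitem{Meyer3} Meyer, R., Smooth group representations on bornological vector spaces, Bull. Sci. Math. 128 (2004),
127--166
\bibitem{PV} Pagliuca, F., Voigt, C., Equivariant periodic cyclic homology for ample groupoids, arXiv:2506.06503
\bibitem{Ponge} Ponge, R., Periodicity and cyclic homology. Para-$S$-modules and perturbation lemmas, arXiv:1810.04835
\bibitem{Puschnigg} Puschnigg, M., Excision in cyclic homology theories, Invent. Math. 143 (2001), 249--323
\bibitem{Skoldberg} Sk\"oldberg, E., Morse theory from an algebraic viewpoint, Trans. Amer. Math. Soc. 358 (2006),
115--129
\bibitem{Voigt} Voigt, C., Equivariant periodic cyclic homology, J. Inst. Math. Jussieu 6 (2007), 689--763,
arXiv:math/0412021
\bibitem{Voigtqg} Voigt, C., Equivariant cyclic homology for quantum groups, arXiv:math/0601725
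\bibitem{Wodzicki} Wodzicki, M., Excision in cyclic homology and in rational algebraic $K$-theory, Ann. of Math. 129
(1989), 591--639
\end{thebibliography}

\end{document}
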